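\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\newenvironment{proof}{\noindent{\it Proof\/}:}{\hfill$\Box$\par\medskip}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\def\K{\mathbb K}
\def\diag{\mathrm{diag}}
\def\Span{\mathrm{span}}

\begin{document}

\title{\bf Leonard pairs in which both matrices are tridiagonal;
the $LB$-$TD$ form and the $TD$-$TD$ form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger determined when two matrices $A,A^*$ form a Leonard pair,
provided that one is tridiagonal and the other diagonal, or that one is
lower bidiagonal and the other upper bidiagonal. We treat two arbitrary
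tridiagonal matrices, of any size and over any field. In particular we
solve his problems of finding the Leonard pairs in which one matrix is
lower bidiagonal and the other irreducible tridiagonal, and those in
which both are irreducible tridiagonal. The answers are governed by
certain factorizations of the split sequence. For matrices of size at
least four, the irreducible pairs fall into four families. Three are
given by product formulas and the fourth by Hankel determinants. At these
sizes a Leonard pair not of Krawtchouk type has at most $56$ tridiagonal
forms up to diagonal similarity, at most $12$ of them with both matrices
irreducible, and both bounds are attained.
\end{abstract}

\section{Introduction}

We start with the definition of a Leonard pair. Fix a field $\K$ and an
integer $d\geq1$. All scalars lie in $\K$. Matrices have rows and columns
indexed by $0,1,\ldots,d$ and act on $V=\K^{d+1}$. A tridiagonal matrix is
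{\it irreducible} if it has no zero on its subdiagonal or superdiagonal.

\begin{definition}\rm \cite{T1}
Two matrices $A,A^*$ form a {\it Leonard pair} if each of them becomes
irreducible tridiagonal in some basis of $V$ consisting of eigenvectors of
the other. (The star does not denote an adjoint.) Two such pairs are
{\it isomorphic} if they are simultaneously similar.
\end{definition}

\noindent
Leonard pairs encode the $q$-Racah polynomials and their relatives, and
they are classified up to isomorphism by parameter arrays \cite{T1}. In
\cite[Theorems 17.1, 25.1]{T2} Terwilliger found all Leonard pairs with
$A$ lower bidiagonal and $A^*$ upper bidiagonal, and all with $A$
tridiagonal and $A^*$ diagonal. He then asked for the Leonard pairs in
which
\begin{enumerate}
\item one matrix is lower bidiagonal with subdiagonal entries $1$ and the
other is irreducible tridiagonal (the {\it $LB$-$TD$ form});
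\item both matrices are irreducible tridiagonal (the {\it $TD$-$TD$ form});
\item both matrices are irreducible tridiagonal and they are similar by a
diagonal matrix.
\end{enumerate}
These are \cite[Problems 28.2--28.4]{T2}.

\medskip\noindent
The closest earlier work is due to Nomura, and takes $\K$ algebraically
closed. In \cite{N1} he solved (i) when $d\geq3$ and the parameter $q$ of
the pair is not a root of unity. In \cite{N2} he solved (ii) when all
diagonal entries of both matrices are zero. Examples for (ii) are supplied
by $sl_2$ \cite{NT}, by Leonard triples \cite{Cur,Hu}, and by $U_q(sl_2)$
\cite{GZ}; the last appear as the compact basis of \cite{IRT}. As far as
we know, (ii) has remained open in general.

\medskip\noindent
We solve (i) and (ii) for all $d$ and all $\K$, and (iii) for $d\geq3$.
Here is an outline.

\medskip\noindent
Let $\theta_0,\ldots,\theta_d$ be the eigenvalue sequence of a parameter
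array, and $\varphi_1,\ldots,\varphi_d$ its first split sequence. We call
a polynomial $m(\lambda,\mu)=m_0+m_1\lambda+m_2\mu$ {\it admissible} if
\[
(m_1-m_2)\varphi_i=e_i\,m(\theta_{i-1},\theta_i)
\bigl(1-m(\theta_i,\theta_{i-1})\bigr)
\]
whenever $e_i\neq0$, where $e_i$ is a certain sum of dual eigenvalues. The
constants $0$ and $1$ are always admissible. Theorem \ref{thm:lbtd} shows
that the Leonard pairs with $A$ lower bidiagonal and $A^*$ tridiagonal
correspond to admissible polynomials. Theorem \ref{thm:list} lists these
polynomials for $d\geq3$.

\medskip\noindent
Our main result is Theorem \ref{thm:main}. It shows that the Leonard pairs
with $A$ irreducible tridiagonal and $A^*$ tridiagonal correspond to
ordered pairs $m,m'$ of admissible polynomials for which certain Hankel
determinants are nonzero, and it gives all the entries. Taking $m=0$ in
Theorem \ref{thm:lbtd} and $m=m'=0$ in Theorem \ref{thm:main} gives the
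two situations treated in \cite{T2}. The remaining reducible pairs are
described in Corollary \ref{cor:all}.

\medskip\noindent
For $d\geq3$, Theorem \ref{thm:four} sorts the $TD$-$TD$ forms into four
families. The first three are of the three known kinds mentioned above,
and their entries have product formulas. In the fourth, the two matrices
can be symmetrized simultaneously. It occurs for every $d\geq 3$, and we
have not seen it described in general. For this family we give
determinantal formulas only. Finally we count the forms of a given pair
(Theorem \ref{thm:count}) and treat problem (iii)
(Theorem \ref{thm:sim}).

\section{Parameter arrays}

This section collects the results that we take from the literature.

\begin{definition}\rm \cite{T1,T2}
A {\it parameter array} is a sequence of scalars
$p=(\theta_i,\theta^*_i,\,i=0..d;\ \varphi_j,\phi_j,\,j=1..d)$ with the
following properties. The $\theta_i$ are distinct, the $\theta^*_i$ are
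distinct, and the $\varphi_j,\phi_j$ are nonzero. With
$\vartheta_i=\sum_{h<i}(\theta_h-\theta_{d-h})/(\theta_0-\theta_d)$, for
$1\leq i\leq d$ one has
\begin{align}
\varphi_i&=\phi_1\vartheta_i+(\theta^*_i-\theta^*_0)(\theta_{i-1}-\theta_d),
\label{eq:pa3}\\
\phi_i&=\varphi_1\vartheta_i+(\theta^*_i-\theta^*_0)(\theta_{d-i+1}-\theta_0).
\label{eq:pa4}
\end{align}
Lastly, the ratios $(\theta_{i-2}-\theta_{i+1})/(\theta_{i-1}-\theta_i)$
and $(\theta^*_{i-2}-\theta^*_{i+1})/(\theta^*_{i-1}-\theta^*_i)$,
$2\leq i\leq d-1$, all have the same value $\beta+1$.
\end{definition}

\noindent
Given $p$, put
\[
\psi_i=\phi_{d-i+1},\qquad \delta_i=\theta^*_{d-i}-\theta^*_i,\qquad
e_i=\delta_0+\cdots+\delta_{i-1},
\]
and let $\varphi_i=\psi_i=0$ for $i=0,d+1$. By \cite[Corollary 11.4]{T2},
$e_i=\delta_0\vartheta_i$. Let $L$ be the lower bidiagonal matrix with
$L_{ii}=\theta_i$ and $L_{i,i-1}=1$. Let $U$ be the upper bidiagonal
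matrix with $U_{ii}=\theta^*_i$ and $U_{i-1,i}=\varphi_i$. Put
$s_0(p)=s_{d+1}(p)=0$ and, for $1\leq i\leq d$,
\[
s_i(p)=\frac{\varphi_i}{\theta^*_{i-1}-\theta^*_i},\qquad
u_i(p)=\varphi_i\phi_i\,
\frac{\prod_{h<i-1}(\theta^*_{i-1}-\theta^*_h)\prod_{h>i}(\theta^*_i-\theta^*_h)}
{\prod_{h<i}(\theta^*_i-\theta^*_h)\prod_{h\geq i}(\theta^*_{i-1}-\theta^*_h)}.
\]

\begin{theorem}\label{thm:known}
{\rm \cite[Lemmas 5.1, 7.3, 11.3, 12.2; Theorems 17.1, 25.1]{T2}}
\begin{enumerate}
\item $L,U$ is a Leonard pair. Every Leonard pair $A,A^*$ is isomorphic to
$L,U$ for some $p$; one calls $p$ a parameter array of $A,A^*$ and
$\theta_0,\ldots,\theta_d$ an eigenvalue sequence. The only other
eigenvalue sequence is its reversal. The array
$p^\downarrow=(\theta_i,\theta^*_{d-i};\psi_j,\varphi_{d-j+1})$ also
belongs to $A,A^*$, and $p^*=(\theta^*_i,\theta_i;\varphi_j,\psi_j)$
belongs to $A^*,A$.
\item A Leonard pair generates the full matrix algebra.
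\item Suppose that $A,A^*$ is a Leonard pair with $A$ lower bidiagonal and
$A^*$ tridiagonal. Then $A_{00},\ldots,A_{dd}$ is an eigenvalue sequence.
If moreover all $A_{i,i-1}=1$ and $A^*$ is upper bidiagonal, then $A=L$
and $A^*=U$ for some $p$.
\item A tridiagonal matrix $A$ and $\diag(\theta^*_0,\ldots,\theta^*_d)$
form a Leonard pair with parameter array $p$ if and only if
$A_{ii}=\theta_i+s_{i+1}(p)-s_i(p)$ and $A_{i,i-1}A_{i-1,i}=u_i(p)$ for
all $i$.
\end{enumerate}
\end{theorem}

\noindent
We shall work with the $TD$-$D$ canonical form for $p^*$. Put
$\tau_i(\lambda)=\prod_{h<i}(\lambda-\theta_h)$ and
\[
\pi_i=\frac{\tau_{i-1}(\theta_{i-1})}{\tau_i(\theta_i)},\qquad
\pi'_i=\frac{\prod_{h>i}(\theta_i-\theta_h)}{\prod_{h\geq i}(\theta_{i-1}-\theta_h)}.
\]
Let $\Theta=\diag(\theta_0,\ldots,\theta_d)$, and let $B$ be the
tridiagonal matrix with
\[
B_{i-1,i}=\varphi_i\pi_i,\qquad B_{i,i-1}=\psi_i\pi'_i,\qquad
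B_{ii}=\theta^*_i+s_{i+1}(p^*)-s_i(p^*).
\]
By \cite[Sections 8, 20]{T2}, $B$ has constant row sum $\theta^*_0$, and
the matrix $S$ with $S_{ji}=\tau_i(\theta_j)$ satisfies
\[
S^{-1}\Theta S=L,\qquad S^{-1}BS=U.
\]
The array $p^\downarrow$ gives matrices $B^\downarrow,U^\downarrow$ with
the same $\Theta,S,L$. The pairs $\Theta,B$ and $\Theta,B^\downarrow$ are
isomorphic, so $B$ and $B^\downarrow$ have the same diagonal. Adding the
first $i$ diagonal entries of each, we obtain
\begin{equation}\label{eq:diff}
\psi_i-\varphi_i=e_i(\theta_i-\theta_{i-1})\qquad(1\leq i\leq d).
\end{equation}

\noindent
Now let $d\geq3$. The following facts are in \cite[Sections 8--10]{T1}.
The scalars $\gamma=\theta_{i-1}-\beta\theta_i+\theta_{i+1}$ and
$\gamma^*=\theta^*_{i-1}-\beta\theta^*_i+\theta^*_{i+1}$ do not depend on
$i$. For a suitable scalar $\varrho$, the polynomial
\[
P(\lambda,\mu)=\lambda^2-\beta\lambda\mu+\mu^2-\gamma(\lambda+\mu)-\varrho
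\]
vanishes at every point $(\theta_{i-1},\theta_i)$. There are four types.
\begin{description}
\item[Type I:] $\beta\neq\pm2$.
\item[Type II:] $\beta=2$ and ${\rm char}\,\K\neq2$. Here the
characteristic is $0$ or exceeds $d$, and $\vartheta_i=i(d-i+1)/d$. If
$\gamma=\gamma^*=0$, the array has {\it Krawtchouk type}.
\item[Type III$^+$:] $\beta=-2$ and $d$ is even. Here
${\rm char}\,\K\neq2$.
\item[Type III$^-$:] $\beta=-2$ and $d$ is odd. We include here the case
${\rm char}\,\K=2$, $\beta=0$, which forces $d=3$.
\end{description}
In type III$^-$, $e_i=\delta_0$ for odd $i$ and $e_i=0$ for even $i$. In
the other types $e_1,\ldots,e_d$ are nonzero. We also need one case of the
Askey--Wilson relations \cite[Theorem 1.5]{TV}: if a Leonard pair $A,A^*$
has $\gamma=\gamma^*=0$, then
\begin{equation}\label{eq:aw}
A^2A^*-\beta AA^*A+A^*A^2,\quad A^{*2}A-\beta A^*AA^*+AA^{*2}
\ \in\ \Span(I,A,A^*).
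\end{equation}

\section{Hessenberg flags}

Fix a parameter array $p$, and let $\varepsilon_0,\ldots,\varepsilon_d$ be
the coordinate vectors of $V$. A {\it flag} $F$ is a chain of subspaces
$F_0\subset\cdots\subset F_d=V$ with $\dim F_i=i+1$. Flags $F,F'$ are
{\it opposite} if $F_i\cap F'_{d-1-i}=0$ for all $i<d$.

\begin{definition}\rm
A flag $F$ is {\it Hessenberg} if $\Theta F_i+BF_i\subseteq F_{i+1}$ for
all $i<d$. It is {\it cyclic} if there is a vector $g$ with
$F_i=\Span(g,\Theta g,\ldots,\Theta^ig)$ for all $i$. The two
{\it standard} flags are given by
$F_i=\Span(\varepsilon_0,\ldots,\varepsilon_i)$ and by
$F_i=\Span(\varepsilon_{d-i},\ldots,\varepsilon_d)$; compare \cite{T24}.
\end{definition}

\noindent
The matrices representing $\Theta,B$ in a basis $v_0,\ldots,v_d$ are both
tridiagonal exactly when the two opposite flags $\Span(v_0,\ldots,v_i)$
and $\Span(v_{d-i},\ldots,v_d)$ are Hessenberg. Two opposite flags
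determine such a basis up to scaling its vectors. By Theorem
\ref{thm:known}(ii), only scalars commute with both $\Theta$ and $B$.
Therefore {\it the pairs of tridiagonal matrices isomorphic to $\Theta,B$,
taken up to diagonal similarity, are in bijection with the ordered pairs
of opposite Hessenberg flags}.

Define a nondegenerate symmetric bilinear form on $V$ by
\begin{equation}\label{eq:form}
\langle v,v'\rangle=\sum_{j=0}^dk_jv_jv'_j,\qquad
k_j=\frac{\varphi_1\cdots\varphi_j}{\psi_1\cdots\psi_j}
\prod_{h\neq j}\frac1{\theta_j-\theta_h}.
\end{equation}
Since $k_{j-1}B_{j-1,j}=k_jB_{j,j-1}$, both $\Theta$ and $B$ are
self-adjoint. So if $F$ is Hessenberg, then so is the flag $F^\perp$ with
members $(F^\perp)_i=(F_{d-1-i})^\perp$. A Hessenberg flag is cyclic if
and only if none of $F_0,\ldots,F_{d-1}$ is $\Theta$-invariant. This
property passes from $F$ to $F^\perp$.

\begin{lemma}\label{lem:flags}
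A Hessenberg flag is cyclic or standard, with exactly two exceptions when
$d=2$. These are the flag with $F_0=\K\varepsilon_1$,
$F_1=\Span(\varepsilon_1,B\varepsilon_1)$, and its orthogonal complement.
\end{lemma}
\begin{proof}
Let $F$ be Hessenberg. No proper nonzero subspace is invariant under both
$\Theta$ and $B$. So for $i<d$ we have $F_{i+1}=F_i+\Theta F_i+BF_i$ and
$F_{i-1}=\{v\in F_i:\Theta v,Bv\in F_i\}$. Thus any one of
$F_0,\ldots,F_{d-1}$ determines $F$.

Suppose that $F_i$ is $\Theta$-invariant, where $i<d$. Then
$F_i=\Span(\varepsilon_j:j\in J)$ for some set $J$. The submatrix of $B$
with columns in $J$ and rows outside $J$ has rank at most $1$. Call $j$ a
jump if exactly one of $j-1,j$ is in $J$. If there is only one jump, then
$F$ is standard. Two jumps differing by at least $2$ would give a
triangular $2\times2$ submatrix with nonzero diagonal, which is
impossible. So otherwise $J$ or its complement is $\{j\}$, with $0<j<d$.

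Replacing $F$ by $F^\perp$ if necessary, assume $F_0=\K\varepsilon_j$.
Then $F_2$ contains $\varepsilon_j,B\varepsilon_j,\Theta B\varepsilon_j$,
so $F_2=\Span(\varepsilon_{j-1},\varepsilon_j,\varepsilon_{j+1})$. It also
contains $B^2\varepsilon_j$, which forces $j=1$ and $d=2$. The two flags
in the statement are clearly Hessenberg.
\end{proof}

\section{Admissible polynomials}

We now describe the cyclic Hessenberg flags. Let $\Gamma$ be the set of
all points $(\theta_{i-1},\theta_i)$ and $(\theta_i,\theta_{i-1})$ such
that $1\leq i\leq d$ and $e_i\neq0$. Note that $e_1\neq0$. If $d\geq2$ and
$e_2\neq0$, then $\Gamma$ does not lie on a line, because
$\theta_0+\theta_1\neq\theta_1+\theta_2$.

\begin{definition}\label{def:adm}\rm
Let $m=m_0+m_1\lambda+m_2\mu$, and write
$\sigma_i=m(\theta_{i-1},\theta_i)$,
$\bar\sigma_i=m(\theta_i,\theta_{i-1})$. We call $m$ {\it admissible} (for
$p$) if
\begin{equation}\label{eq:adm}
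(m_1-m_2)\varphi_i=e_i\sigma_i(1-\bar\sigma_i)
\qquad(1\leq i\leq d,\ e_i\neq0).
\end{equation}
Admissible polynomials that agree on $\Gamma$ are regarded as equal. The
admissible polynomials $0$ and $1$ are called {\it trivial}. If $m$ is
admissible, then so is $m^\perp(\lambda,\mu)=1-m(\mu,\lambda)$.
\end{definition}

\noindent
For a matrix $Y$ put $m[Y]=m_0Y+m_1\Theta Y+m_2Y\Theta$. Its $(j,k)$ entry
is $m(\theta_j,\theta_k)Y_{jk}$. Let $D=B^\downarrow-B$ and
$\Delta=U^\downarrow-U$. Then $D$ has zero diagonal, and
\[
D_{i-1,i}=(\psi_i-\varphi_i)\pi_i,\qquad
D_{i,i-1}=(\varphi_i-\psi_i)\pi'_i.
\]
By (\ref{eq:diff}), $m[D]=0$ if and only if $m$ vanishes on $\Gamma$.
Define
\[
X_m=S^{-1}(B+m[D])S=U+m_0\Delta+m_1L\Delta+m_2\Delta L.
\]
Since $\Delta$ is upper bidiagonal, $X_m$ is tridiagonal. Its entries are
\begin{equation}\label{eq:txy}
\begin{aligned}
t_i:=(X_m)_{i,i-1}&=m_1\delta_{i-1}+m_2\delta_i,\\
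x_i:=(X_m)_{ii}&=\theta^*_i+m(\theta_i,\theta_i)\delta_i
+m_1(\psi_i-\varphi_i)+m_2(\psi_{i+1}-\varphi_{i+1}),\\
y_i:=(X_m)_{i-1,i}&=\varphi_i+\sigma_i(\psi_i-\varphi_i).
\end{aligned}
\end{equation}
We put $t_i=y_i=0$ for $i=0,d+1$.

The next lemma rests on a dimension count for degree-raising difference
operators with no diagonal term. On the Askey--Wilson grid such operators
are the S-Heun operators of \cite{GTVZ}.

\begin{lemma}\label{lem:Z}
Let $\mathcal Z$ be the space of tridiagonal matrices $Z$ with zero
diagonal such that $S^{-1}ZS$ is tridiagonal. If $d=1$ or $e_2\neq0$,
every element of $\mathcal Z$ has the form $m[D]$. Otherwise $\mathcal Z$
has the basis $D,\ \Theta D,\ B\Theta-\Theta B$.
\end{lemma}
\begin{proof}
The space $\mathcal Z$ contains $D,\Theta D,D\Theta$ and
$B\Theta-\Theta B$, and the first two are independent. This settles $d=1$.

Let $d\geq2$. We claim that $\dim\mathcal Z\leq3$. It suffices to show
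that $Z\in\mathcal Z$ is zero if the entries $(0,0),(1,0),(2,1)$ of
$S^{-1}ZS$ are zero. Let ${\bf1}$ be the all-ones vector. The assumption
says that $Z{\bf1}=0$ and $Z\Theta{\bf1}=\ell(\Theta){\bf1}$, where
$\deg\ell\leq1$. Rows $0$ and $d$ of $Z$ have at most one nonzero entry,
so they vanish. Hence $\ell(\theta_0)=\ell(\theta_d)=0$, and $\ell=0$. For
$0<j<d$ we now have
\[
Z_{j,j-1}+Z_{j,j+1}=0,\qquad
\theta_{j-1}Z_{j,j-1}+\theta_{j+1}Z_{j,j+1}=0,
\]
so $Z=0$. This proves the claim.

If $e_2\neq0$, then $D,\Theta D,D\Theta$ are independent, since $\Gamma$
is not on a line. If $e_2=0$, then the $(1,2)$ entry is zero in $D$ and
$\Theta D$ but not in $B\Theta-\Theta B$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $G$ be an invertible diagonal matrix with $G_{00}=1$. Then
$(GS)^{-1}B(GS)$ is tridiagonal if and only if there is an admissible $m$
such that $G=\diag(g_0,\ldots,g_d)$, where
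\begin{equation}\label{eq:g}
g_j=\frac{y_1\cdots y_j}{\varphi_1\cdots\varphi_j}.
\end{equation}
In that case $m$ is unique and $(GS)^{-1}B(GS)=X_m$. Every admissible $m$
occurs.
\end{lemma}
\begin{proof}
For any $m$, the matrix $B+m[D]$ has the same diagonal as $B$. Its entries
$(i-1,i)$ and $(i,i-1)$ are $y_i\pi_i$ and $\bar y_i\pi'_i$, where
$\bar y_i=\psi_i-\bar\sigma_i(\psi_i-\varphi_i)$. From (\ref{eq:diff}) and
$\bar\sigma_i-\sigma_i=(m_1-m_2)(\theta_i-\theta_{i-1})$ we get
\begin{equation}\label{eq:yy}
y_i\bar y_i-\varphi_i\psi_i=e_i(\theta_i-\theta_{i-1})^2
\bigl(e_i\sigma_i(1-\bar\sigma_i)-(m_1-m_2)\varphi_i\bigr).
\end{equation}
So $B+m[D]$ is diagonally similar to $B$ if and only if $m$ is admissible,
and then $B+m[D]=G^{-1}BG$ with $G$ given by (\ref{eq:g}).

It remains to show that if $Z=G^{-1}BG-B$ lies in $\mathcal Z$, then
$Z=m[D]$ for some $m$. By Lemma \ref{lem:Z} we may assume that $d\geq2$,
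$e_2=0$ and $Z=m[D]+n(B\Theta-\Theta B)$ for a scalar $n$. The product of
the entries $(1,2)$ and $(2,1)$ of $B+Z$ is
$B_{12}B_{21}(1-n^2(\theta_2-\theta_1)^2)$. It must equal $B_{12}B_{21}$,
so $n=0$.
\end{proof}

\section{Leonard pairs with $A$ lower bidiagonal and $A^*$ tridiagonal}

\begin{theorem}\label{thm:lbtd}
Let $A$ be lower bidiagonal with all subdiagonal entries $1$, and let
$A^*$ be tridiagonal. Statements (i), (ii) below are equivalent.
\begin{enumerate}
\item $A,A^*$ is a Leonard pair.
\item $A=L$ and $A^*=X_m$ for some parameter array $p$ and some polynomial
$m$ admissible for $p$.
\end{enumerate}
When they hold, $p$ is a parameter array of $A,A^*$, and $m$ is determined
by $p$ and $A^*$.
\end{theorem}
\begin{proof}
If (ii) holds, then by Lemma \ref{lem:G} the matrix $GS$ conjugates
$\Theta,B$ to $L,X_m$. Now assume (i). By Theorem \ref{thm:known}(iii) the
pair has a parameter array $p$ with $A=L$. Choose $M$ with
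$M^{-1}\Theta M=L$ and $M^{-1}BM=A^*$. Then $G=MS^{-1}$ commutes with
$\Theta$, so it is diagonal. Scale $M$ so that $G_{00}=1$, and apply Lemma
\ref{lem:G}.
\end{proof}

\noindent
For admissible $m$, let $F(m)$ be the cyclic flag generated by the vector
$g=(g_j)$ of (\ref{eq:g}). In the basis $\tau_i(\Theta)g$, $0\leq i\leq d$,
the matrices representing $\Theta,B$ are $L,X_m$.

\begin{corollary}\label{cor:cyc}
The map $m\mapsto F(m)$ is a bijection from the admissible polynomials to
the cyclic Hessenberg flags.
\end{corollary}
\begin{proof}
A vector $g$ generates a cyclic flag if and only if no coordinate is zero.
Normalize $g_0=1$ and put $G=\diag(g_j)$. The columns of $GS$ are the
vectors $\tau_i(\Theta)g$. Taken in reverse order they give a standard
flag, which is Hessenberg. So the flag generated by $g$ is Hessenberg if
and only if $(GS)^{-1}B(GS)$ is tridiagonal. Now use Lemma \ref{lem:G}.
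\end{proof}

\section{How to find the admissible polynomials}

For $d\leq2$, condition (\ref{eq:adm}) consists of at most two quadratic
equations. In this section we assume $d\geq3$ and solve it.

We need some notation for type I. Suppose that $\beta=q+q^{-1}$ with
$q\in\K$. Then we can write
\[
\theta_i=\alpha+aq^i+a'q^{d-i},\qquad
\theta^*_i=\alpha^*+bq^i+b'q^{d-i}.
\]
Put
\[
h_i=(q^i-1)(q^{d-i+1}-1),\qquad W_i=aq^{i-1},\qquad \bar W_i=a'q^{d-i}.
\]
Then $e_i=(b-b')h_i/(q-1)$. Equations (\ref{eq:pa3}), (\ref{eq:pa4}) say
that for some scalar $\xi$,
\begin{equation}\label{eq:typeI}
\varphi_i=h_i(\xi-bW_i-b'\bar W_i),\qquad
\psi_i=h_i(\xi-b'W_i-b\bar W_i).
\end{equation}
The polynomials $W=(\lambda-q\mu-(1-q)\alpha)/(1-q^2)$ and
$\bar W(\lambda,\mu)=W(\mu,\lambda)$ take the values $W_i$ and $\bar W_i$
at $(\theta_{i-1},\theta_i)$.

\begin{theorem}\label{thm:list}
For $d\geq3$ the nontrivial admissible polynomials are as follows.
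\begin{enumerate}
\item Type I. There are none unless $\beta=q+q^{-1}$ with $q\in\K$. In
that case they are $m_c=(b'-cW)/(b'-b)$ and $m_c^\perp$, where $c$ runs
over the nonzero roots in $\K$ of the nonzero polynomial
\begin{equation}\label{eq:c}
aa'q^{d-1}c^2-\xi c+bb'.
\end{equation}
\item Type II with $\gamma\gamma^*\neq0$. There is a quadratic polynomial
$Q$ with $\varphi_i=e_iQ(\theta_i-\theta_{i-1})$ for $1\leq i\leq d$. The
solutions are $m=\frac{\gamma^*d}{2\gamma\delta_0}(\mu-\lambda-z)$, where
$z\in\K$ is a root of $Q$. Here $t_i=-\gamma^*/\gamma$.
\item Type II with exactly one of $\gamma,\gamma^*$ zero. There are none.
\item Krawtchouk type. They are the polynomials
$m_0+\kappa(\mu-\lambda)$, $\kappa\neq0$, that satisfy (\ref{eq:adm}) for
$i=1$.
\item Type III$^+$. They are
$m=(\lambda+\mu-\theta_0-\theta_1)/(\theta_2-\theta_0)$ and $1-m$.
\item Type III$^-$. Put $\nu=(\theta^*_2-\theta^*_0)/(\theta_2-\theta_0)$.
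The solutions are $m=\nu(z-\lambda)/\delta_0$, where $z\in\K$ is a root of
\[
Q(\lambda)=\bigl(\phi_1+(\theta^*_1-\theta^*_0-\nu(\lambda-\theta_0))
(\lambda-\theta_d)\bigr)/\delta_0.
\]
Here $t_i=(-1)^i\nu$.
\end{enumerate}
In (ii), (v), (vi) the solutions, if any, are some $m$ and $m^\perp$,
possibly equal. For every nontrivial admissible $m$ we have $t_i\neq0$
$(1\leq i\leq d)$ and $t_{i+1}=qt_i$ $(1\leq i<d)$, where
$q+q^{-1}=\beta$. We call this $q$ the {\em multiplier} of $m$.
\end{theorem}
\begin{proof}
Suppose first that the type is not III$^-$. By Lemma \ref{lem:Z},
$B\Theta-\Theta B=f[D]$ for some $f$ of degree at most $1$. Comparing
entries gives $\varphi_i=e_if(\theta_{i-1},\theta_i)$ and
$\psi_i=e_if(\theta_i,\theta_{i-1})$. By (\ref{eq:diff}) it follows that
$f(\mu,\lambda)-f(\lambda,\mu)=\mu-\lambda$. Hence
\[
R=(m_1-m_2)f-m\,m^\perp
\]
is a symmetric polynomial, and $m$ is admissible exactly when $R$ vanishes
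on $\Gamma$.

Suppose that it does. The polynomial $R-m_1m_2P$ has degree at most $1$ in
each variable. It vanishes at $(\theta_1,\theta_0)$,
$(\theta_1,\theta_2)$, $(\theta_2,\theta_1)$, $(\theta_2,\theta_3)$, so it
is zero. Its coefficient of $\lambda\mu$ gives
\[
m_1^2+\beta m_1m_2+m_2^2=0.
\]
A constant admissible polynomial is $0$ or $1$. So for nontrivial $m$ we
have $m_2=-qm_1\neq0$ with $q+q^{-1}=\beta$. Then
$t_i=m_1(\delta_{i-1}-q\delta_i)$, and
$\delta_{i-1}-\beta\delta_i+\delta_{i+1}=0$ gives $t_{i+1}=qt_i$.

(i) Passing from $m$ to $m^\perp$ inverts $q$. So it suffices to treat
$m=n+\kappa W$ with $\kappa\neq0$. We have $m_1-m_2=\kappa/(1-q)$ and
$f=(q-1)(\xi-bW-b'\bar W)/(b-b')$. On $\Gamma$ we have
$W\bar W=aa'q^{d-1}$, and the functions $1,W,\bar W$ are independent. So
$m$ is admissible if and only if
\[
\kappa(\xi-bW-b'\bar W)=(b'-b)\bigl(n(1-n)-\kappa^2aa'q^{d-1}
+\kappa(1-n)W-\kappa n\bar W\bigr)
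\]
holds coefficientwise. This means that $n=b'/(b'-b)$ and that
$c=\kappa(b-b')$ is a root of (\ref{eq:c}). We find $t_1=-c$. If
(\ref{eq:c}) were the zero polynomial, (\ref{eq:typeI}) would give
$\varphi_i\psi_i=0$.

(ii)--(iv) Here $m=m_0+\kappa(\mu-\lambda)$ with $\kappa\neq0$, and
$t_i=-2\kappa\delta_0/d\neq0$. Put
$z_i=\theta_i-\theta_{i-1}=z_1+\gamma(i-1)$. Then (\ref{eq:adm}) reads
\begin{equation}\label{eq:II}
-2\kappa\varphi_i/e_i=(m_0+\kappa z_i)(1-m_0+\kappa z_i).
\end{equation}
By (\ref{eq:pa3}), $\varphi_i/e_i$ is a polynomial in $i$ whose degree is
the number of nonzero scalars among $\gamma,\gamma^*$. The right side has
degree $2$ if $\gamma\neq0$, and is constant otherwise. Since $d\geq3$,
(\ref{eq:II}) must be an identity of polynomials in $i$. This proves
(iii) and (iv).

In case (ii), (\ref{eq:pa3}) shows that $Q$ has leading coefficient
$\kappa_0=-\gamma^*d/(4\gamma\delta_0)$. Its linear coefficient is $-1/2$,
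because $f+(\mu-\lambda)/2$ is a polynomial in $\lambda+\mu$ and
$\gamma(\theta_{i-1}+\theta_i)=z_i^2-\varrho$. So the two roots of $Q$
have sum $1/(2\kappa_0)$. Hence (\ref{eq:II}) holds if and only if
$\kappa=-2\kappa_0$ and $-m_0/\kappa$ is a root of $Q$. The other root
then gives $m^\perp$.

(v) Here $m_1=m_2$, so (\ref{eq:adm}) says that every $\sigma_i$ is $0$ or
$1$. The sums $\theta_{i-1}+\theta_i$ alternate between
$\theta_0+\theta_1$ and $\theta_1+\theta_2$, which gives the two stated
solutions. Also $t_1=m_1e_2\neq0$.

(vi) Put $\Sigma=\theta_0+\theta_1$. Since $\beta=-2$, we have
$\theta_{i-1}+\theta_i=\Sigma$ for odd $i$, and
$\theta^*_i-\theta^*_j=\nu(\theta_i-\theta_j)$ when $i-j$ is even. So
$\Gamma$ lies on the line $\lambda+\mu=\Sigma$, and we may take
$m=m_0+m_1\lambda$. By (\ref{eq:pa3}), $\varphi_i=e_iQ(\theta_{i-1})$ for
odd $i$. From $\theta^*_1-\theta^*_0+\nu(\theta_d-\theta_1)=\delta_0$ we
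get $Q(\Sigma-\lambda)-Q(\lambda)=\Sigma-2\lambda$. Therefore
\[
R(\lambda)=m_1Q(\lambda)-m(\lambda)\bigl(1-m(\Sigma-\lambda)\bigr)
\]
satisfies $R(\Sigma-\lambda)=R(\lambda)$. If $m$ is admissible, then $R$
vanishes at $\theta_0,\theta_2$ and hence at $\theta_1,\theta_3$. So $m$
is admissible if and only if $R=0$.

For $m_1\neq0$, the equation $R=0$ forces $m_1$ to be the leading
coefficient $-\nu/\delta_0$ of $Q$, and the root of $m$ to be a root of
$Q$. Conversely, let $Q=m_1(\lambda-z)(\lambda-z')$ and
$m=m_1(\lambda-z)$. The identity for $Q$ gives $m_1(\Sigma-z-z')=1$, so
$1-m(\Sigma-\lambda)=m_1(\lambda-z')$ and $R=0$. Finally
$\delta_i=e_{i+1}-e_i=(-1)^i\delta_0$, which gives $t_i$.
\end{proof}

\noindent
For $m=m_c$ in type I, the entries (\ref{eq:txy}) become
\begin{equation}\label{eq:nom}
\begin{aligned}
t_i&=-cq^{i-1},\qquad y_i=h_i(b-cW_i)(b'-cW_i)/c,\\
x_i&=\alpha^*+(b+b')q^i+ac\,(q^ih_{i+1}-q^{i-1}h_i)/(q-1).
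\end{aligned}
\end{equation}
Up to notation this is Nomura's family \cite{N1}. Theorems \ref{thm:lbtd}
and \ref{thm:list} show that his description remains complete in type I at
roots of unity, and they supply all the other types.

\section{Leonard pairs with $A$ and $A^*$ tridiagonal}

In this section $d\geq1$ is arbitrary. Let $m,m'$ be admissible for $p$.
We put a prime on the objects attached to $m'$.

\begin{definition}\rm
Put
\[
\rho_i=\frac{y_iy'_i}{\varphi_i\psi_i},\qquad
w_j=\frac{\rho_1\cdots\rho_j}{\prod_{h\neq j}(\theta_j-\theta_h)},\qquad
H_n=\det\Bigl(\sum_{j=0}^dw_j\theta_j^{h+k}\Bigr)_{0\leq h,k<n},
\]
with $H_0=1$. Let $\widetilde H_n$ be obtained from $H_n$ by raising the
exponents in the last column by $1$. We call $(m,m')$ {\it regular} if
$H_1,\ldots,H_d$ are nonzero. In that case put $s_0=s_{d+1}=0$ and
\[
s_i=\frac{\widetilde H_i}{H_i}-\sum_{h<i}\theta_h,\qquad
u_i=\frac{H_{i-1}H_{i+1}}{H_i^2}\qquad(1\leq i\leq d).
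\]
\end{definition}

\noindent
Note that $H_{d+1}\neq0$ always, since no $w_j$ is zero. Suppose that
$(m,m')$ is regular. By the standard theory \cite[Chapter I]{Chi}, there
are monic polynomials $P_0,\ldots,P_d$, with $\deg P_i=i$, orthogonal for
the weights $w_j$ at the points $\theta_j$. With $P_{-1}=0$ and
$P_{d+1}=\tau_{d+1}$, they satisfy
\begin{equation}\label{eq:rec}
\begin{aligned}
P_i&=\tau_i-s_i\tau_{i-1}+\hbox{terms of lower degree},\\
\lambda P_i&=P_{i+1}+(\theta_i+s_{i+1}-s_i)P_i+u_iP_{i-1}.
\end{aligned}
\end{equation}
Their norms $N_i=\sum_jw_jP_i(\theta_j)^2$ are nonzero, and
$N_i=u_iN_{i-1}$.

\begin{theorem}\label{thm:main}
Let $A$ be irreducible tridiagonal and let $A^*$ be tridiagonal.
Statements (i), (ii) below are equivalent.
\begin{enumerate}
\item $A,A^*$ is a Leonard pair.
\item There are a parameter array $p$ and a regular pair $(m,m')$ of
polynomials admissible for $p$ such that
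\begin{align*}
A_{ii}&=\theta_i+s_{i+1}-s_i,&
A^*_{ii}&=x_i+t_{i+1}s_{i+1}-t_is_i&&(0\leq i\leq d),\\
A^*_{i,i-1}&=t_iA_{i,i-1},& A^*_{i-1,i}&=t'_iA_{i-1,i}&&(1\leq i\leq d),\\
A_{i,i-1}A_{i-1,i}&=u_i&&&&(1\leq i\leq d).
\end{align*}
\end{enumerate}
When they hold, the possible $p$ are exactly the parameter arrays of
$A,A^*$, and each of them determines $(m,m')$. For $d\geq3$, the matrix
$A^*$ is irreducible if and only if $m$ and $m'$ are both nontrivial.
\end{theorem}
\begin{proof}
Fix $p$. Consider the pairs of tridiagonal matrices isomorphic to
$\Theta,B$ whose first member is irreducible. By Section 3, up to diagonal
similarity they correspond bijectively to the ordered pairs of opposite
cyclic Hessenberg flags. By Corollary \ref{cor:cyc}, such a pair of flags
is $F(m),F(m')^\perp$ for unique admissible $m,m'$.

We have $w_j=k_jg_jg'_j$. So $H_{i+1}$ is the determinant of the pairing
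(\ref{eq:form}) between $F(m)_i$ and $F(m')_i$, in the bases $\Theta^hg$
and $\Theta^kg'$. Hence $F(m)$ and $F(m')^\perp$ are opposite if and only
if $(m,m')$ is regular.

Assume this, and put $v_i=P_i(\Theta)g$ and $v'_i=P_i(\Theta)g'$. Then
$\langle v_i,v'_k\rangle$ is $N_i$ for $i=k$ and $0$ otherwise. So
$v_0,\ldots,v_d$ is a basis attached to the two flags. The equations in
(ii) are unaffected by diagonal similarity, and they determine $A,A^*$ up
to it. It therefore suffices to check them for the matrices $A,A^*$ that
represent $\Theta,B$ in this basis.

By (\ref{eq:rec}), $A$ has the stated diagonal, $A_{i,i-1}=1$ and
$A_{i-1,i}=u_i$. In the basis $\tau_i(\Theta)g$ the matrix of $B$ is
$X_m$. So the first line of (\ref{eq:rec}) gives
\begin{align*}
Bv_i&\equiv t_{i+1}\tau_{i+1}(\Theta)g+(x_i-t_is_i)\tau_i(\Theta)g\\
&\equiv t_{i+1}v_{i+1}+(x_i-t_is_i+t_{i+1}s_{i+1})v_i
\pmod{F(m)_{i-1}}.
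\end{align*}
This gives the diagonal and subdiagonal of $A^*$. The same computation for
$m'$, with the self-adjointness of $B$, gives
\[
A^*_{i-1,i}N_{i-1}=\langle Bv_i,v'_{i-1}\rangle
=\langle v_i,Bv'_{i-1}\rangle=t'_iN_i.
\]
Thus $A^*_{i-1,i}=t'_iu_i$, as required.

The last assertion holds because $t_i=0$ for trivial $m$, while
$t_i\neq0$ for nontrivial $m$ by Theorem \ref{thm:list}.
\end{proof}

\begin{corollary}\label{cor:all}
For $d\neq2$, two tridiagonal matrices $A,A^*$ form a Leonard pair if and
only if one of the following holds:
\begin{enumerate}
\item $A$ is diagonal, and $A^*,A$ is as in Theorem \ref{thm:known}(iv);
\item $A,A^*$ or the pair of their transposes is diagonally similar to
$L,X_m$ for some $p$ and some admissible $m$;
\item $A,A^*$ is as in Theorem \ref{thm:main}(ii).
\end{enumerate}
For $d=2$ one must add the pairs that come from two opposite Hessenberg
flags, at least one of which is an exceptional flag of Lemma
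\ref{lem:flags}.
\end{corollary}
\begin{proof}
Let $A,A^*$ be a tridiagonal Leonard pair with neither of its two flags
exceptional. By Lemma \ref{lem:flags}, each flag is standard or cyclic. So
the subdiagonal of $A$ is either zero or free of zeros, and likewise the
superdiagonal. Apply Theorems \ref{thm:known}, \ref{thm:lbtd} and
\ref{thm:main}, noting that transposition preserves Leonard pairs. The
same theorems give the converse.
\end{proof}

\section{The four families of $TD$-$TD$ forms}

We now evaluate $s_i,u_i$ when $d\geq3$ and $m,m'$ are nontrivial. We
prepare with two lemmas.

\begin{lemma}\label{lem:weight}
\begin{enumerate}
\item $F(m)^\perp=F(m^\perp)$, and $(m,m^\perp)$ is not regular. Moreover
$m'=m^\perp$ if and only if all $\rho_i=1$.
\item Suppose that a parameter array $\tilde p$ has the same $\theta_i$ as
$p$, and that $\tilde\varphi_i/\tilde\psi_i=\rho_i$ for all $i$. Then
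$(m,m')$ is regular, with $s_i=s_i(\tilde p)$ and $u_i=u_i(\tilde p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The superdiagonal entries of $X_{m^\perp}$ are the scalars $\bar y_i$
of (\ref{eq:yy}), and $y_i\bar y_i=\varphi_i\psi_i$. The $y'_i$ determine
$g'$ and hence $m'$. This gives the last claim. When all $\rho_i=1$,
Lagrange interpolation gives $\sum_jw_j\theta_j^n=0$ for $n<d$. The other
two claims follow.

(ii) The $w_j$ are the weights (\ref{eq:form}) for $\tilde p$. Order the
eigenvectors of the matrix $\tilde B$ by their eigenvalues
$\tilde\theta^*_0,\ldots,\tilde\theta^*_d$. They form an orthogonal basis
that starts with ${\bf1}$, and in this basis $\Theta$ is irreducible
tridiagonal. So up to scaling they are $P_i(\Theta){\bf1}$ for monic
orthogonal polynomials $P_i$ with nonzero norms. Now compare
(\ref{eq:rec}) with Theorem \ref{thm:known}(iv).
\end{proof}

\noindent
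Let $m$ be nontrivial with multiplier $q$. If $q\neq1$, put
$\alpha=\gamma/(2-\beta)$ and $\alpha^*=\gamma^*/(2-\beta)$; this agrees
with our notation for type I. Define
\[
C=\begin{cases}
B-t_1\Theta&\hbox{if }q=1,\\
(B-\alpha^*I)(\Theta-\alpha I)-q(\Theta-\alpha I)(B-\alpha^*I)
&\hbox{if }q\neq1.
\end{cases}
\]
Up to normalization this is the familiar third generator of the
Askey--Wilson algebra; compare \cite{Hu}.

\begin{lemma}\label{lem:C}
In the basis $\tau_i(\Theta)g$ the matrix of $C$ is upper bidiagonal. In
particular $C$ preserves $F(m)$. The diagonal entries $\zeta_i$ and
superdiagonal entries $\tilde\varphi_i$ are
\[
\zeta_i=x_i-t_1\theta_i,\qquad \tilde\varphi_i=y_i
\]
if $q=1$, and otherwise
\[
\zeta_i=(1-q)(x_i-\alpha^*)(\theta_i-\alpha)+y_{i+1}-qy_i,\qquad
\tilde\varphi_i=y_i\bigl(\theta_i-\alpha-q(\theta_{i-1}-\alpha)\bigr).
\]
\end{lemma}
\begin{proof}
The case $q=1$ is clear. Let $q\neq1$, and put $\hat L=L-\alpha I$ and
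$\hat X=X_m-\alpha^*I$. The matrix in question is
$\hat C=\hat X\hat L-q\hat L\hat X$. It is tridiagonal because
$t_{i+1}=qt_i$, and it has the stated diagonal and superdiagonal. Write
$n_i=\hat C_{i,i-1}$.

By (\ref{eq:aw}), both $\hat C\hat L-q^{-1}\hat L\hat C$ and
$\hat X\hat C-q^{-1}\hat C\hat X$ are tridiagonal. Their entries
$(i+1,i-1)$ give $n_{i+1}=q^{-1}n_i$ and $n_{i+1}=q^2n_i$. But
$q^3-1=q(q-1)(\beta+1)$, and $\beta+1\neq0$ since
$\theta_0\neq\theta_3$. So every $n_i$ is zero.
\end{proof}

\begin{theorem}\label{thm:four}
Let $d\geq3$, and let $m,m'$ be nontrivial admissible polynomials with
$m'\neq m^\perp$. Let $q,q'$ be their multipliers. In type I use the
notation of Section 6 for this $q$, so that $m=m_c$. Exactly one of the
following holds.
\begin{description}
\item[(a) The $sl_2$ family.] The array $p$ has Krawtchouk type. The pair
$(m,m')$ is regular, and with $\eta=(\theta_1-\theta_0)/(1-\rho_1)$,
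\[
s_i=-\rho_1\eta\,i(d-i+1),\qquad u_i=-\rho_1\eta^2\,i(d-i+1).
\]
\item[(b) The triple family.] The array $p$ is not of Krawtchouk type, and
$qq'=1$. That is, either $\beta=\pm2$ and $m'=m$, or the type is I and
$m'=m_{c'}^\perp$ with $c'\neq c$. The pair is regular if and only if
$\zeta_0,\ldots,\zeta_d$ are distinct. In that case $C$ is represented by
$\diag(\zeta_i)$ in the basis $v_i$, and $s_i=s_i(\tilde p)$,
$u_i=u_i(\tilde p)$. Here
$\tilde p=(\theta_i,\zeta_i;\tilde\varphi_j,\tilde\phi_j)$, with
$\tilde\phi_j$ determined by (\ref{eq:pa4}). In type I, regularity means
that $c/c'\neq q^k$ for $|k|\leq d-1$.
\item[(c) The compact family.] The type is I, and $m'=m_{c'}$ with
$c'\neq c$. The pair is regular, and
\begin{gather*}
A_{ii}=\alpha+(a+a')q^{d-i},\qquad A^*_{ii}=\alpha^*+(b+b')q^i,\\
u_i=-aa'q^{d-i}h_i,\qquad t_i=-cq^{i-1},\qquad t'_i=-c'q^{i-1}.
\end{gather*}
\item[(d) The symmetric family.] The type is I, and $m'=m$. Here
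$t'_i=t_i=-cq^{i-1}$, the $x_i$ are given by (\ref{eq:nom}), and
\[
\rho_i=\frac{(b-acq^{i-1})(b'-acq^{i-1})}{(b-a'cq^{d-i})(b'-a'cq^{d-i})}.
\]
\end{description}
\end{theorem}
\begin{proof}
The cases are exhaustive and disjoint by Theorem \ref{thm:list}. In type
I, since $c$ is a root of (\ref{eq:c}), we can rewrite (\ref{eq:typeI}) as
\begin{equation}\label{eq:fac}
c\varphi_i=h_i(b'-cW_i)(b-c\bar W_i),\qquad
c\psi_i=h_i(b-cW_i)(b'-c\bar W_i).
\end{equation}
With (\ref{eq:nom}) this gives (d). If (\ref{eq:c}) has a second nonzero
root $c'$, then $aa'\neq0$ and $cc'W_i\bar W_i=bb'\neq0$.

(a) Each of $\varphi_i,\psi_i,y_i,y'_i$ is a constant multiple of
$i(d-i+1)$. So $\rho_i=\rho_1$, and $\rho_1\neq1$ by Lemma
\ref{lem:weight}(i). Apply Lemma \ref{lem:weight}(ii) to the parameter
array with $\tilde\theta^*_i=i$, $\tilde\varphi_i=\rho_1\eta\,i(d-i+1)$
and $\tilde\phi_i=\eta\,i(d-i+1)$.

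(c) Eliminating $c'$ from $y'_i$ gives
$cy'_i=h_i(b-c\bar W_i)(b'-c\bar W_i)W_i/\bar W_i$. So
$\rho_i=W_i/\bar W_i$ by (\ref{eq:fac}). Apply Lemma \ref{lem:weight}(ii)
to the array obtained from $p$ by replacing $(\alpha^*,b,b',\xi)$ with
$(0,1,0,0)$. This gives $s_i=ah_i/(q-1)$ and the stated $u_i$. The
diagonal entries follow from (\ref{eq:nom}) and
$h_{i+1}-h_i=(q-1)(q^{d-i}-q^i)$.

(b) We first show that $C$ is an irreducible tridiagonal matrix. This is
clear if $q=1$. Otherwise
\[
C_{jk}=B_{jk}\bigl(\theta_k-\alpha-q(\theta_j-\alpha)\bigr).
\]
For $|j-k|=1$ the second factor is $(1-q^2)W_i$ or $(1-q^2)\bar W_i$ in
type I, where $i=\max(j,k)$. It is $\pm(\theta_2-\theta_0)/2$ if $q=-1$.
So it is nonzero.

Let $C'$ be the operator attached to $m'$. The adjoint of $C$ is $C'$ if
$q=1$, and $-qC'$ otherwise. So by Lemma \ref{lem:C}, $C$ preserves both
$F(m)$ and $F(m')^\perp$. If $(m,m')$ is regular, these flags are
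opposite, and $Cv_i=\zeta_iv_i$. The eigenspaces of an irreducible
tridiagonal matrix have dimension $1$, so the $\zeta_i$ are distinct.

Conversely, suppose that the $\zeta_i$ are distinct. Take an eigenbasis of
$C$ adapted to $F(m)$. In it, the matrix of $\Theta$ has no zero on the
subdiagonal and vanishes below the subdiagonal. Since $C$ is irreducible
tridiagonal, some nondegenerate diagonal bilinear form makes both $C$ and
$\Theta$ self-adjoint. The eigenbasis is orthogonal for this form, so the
matrix of $\Theta$ in it is irreducible tridiagonal. Thus $C,\Theta$ is a
Leonard pair. By Lemma \ref{lem:flags}, applied to this pair,
$F(m')^\perp$ is one of its two standard flags. One of these is $F(m)$,
and $F(m')^\perp\neq F(m)$ by Lemma \ref{lem:weight}(i). So the flags are
opposite, and $(m,m')$ is regular.

By Lemma \ref{lem:C} and Theorem \ref{thm:known}(iii), $\tilde p$ is then
a parameter array of $\Theta,C$. Theorem \ref{thm:known}(iv) gives $s_i$
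and $u_i$. Finally, in type I, substituting (\ref{eq:nom}) into Lemma
\ref{lem:C} gives
\[
\zeta_i=(q^2-1)aa'q^{d-1}(cq^i+c'q^{d-i})+\hbox{a constant}.
\]
So for $i\neq j$ we have $\zeta_i=\zeta_j$ if and only if
$c/c'=q^{d-i-j}$.
\end{proof}

\section{The number of tridiagonal forms}

\begin{example}\label{ex:Q}\rm
Let $d\geq3$ and $\K=\mathbb Q$. In the notation for type I take
\[
q=2,\qquad\alpha=\alpha^*=\xi=0,\qquad a=b=1,\qquad a'=-1,\qquad
b'=2^{-d-1}.
\]
The sequences $\theta_i,\theta^*_i$ are increasing, and
$\varphi_i<0<\psi_i$. So this is a parameter array, and all the $k_j$ in
(\ref{eq:form}) have the same sign. The roots of (\ref{eq:c}) are
$\pm2^{-d}$, so there are four nontrivial admissible polynomials. They
give twelve pairs with $m'\neq m^\perp$, four in each of the families (b),
(c), (d). Those in (b) are regular because $c/c'=-1$, and those in (c) are
always regular. Those in (d) are regular because the weights
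$w_j=k_jg_j^2$ have constant sign.
\end{example}

\begin{example}\rm
Regularity can fail in family (d). Suppose that $\alpha=\alpha^*=0$,
$a'=-a$ and $b'=-b$. Then $\theta_{d-j}=-\theta_j$,
$\rho_{d-i+1}=1/\rho_i$ and $\rho_1\cdots\rho_d=1$. Hence
$w_{d-j}=(-1)^dw_j$. For odd $d$ this gives $H_1=0$. For even $d$ the
weights are symmetric, so $A$ has zero diagonal whenever the pair is
regular. Nomura \cite{N2} found a zero-diagonal family for which he
reported having no conceptual explanation. We expect that it is this one,
but we have not matched the entries.
\end{example}

\begin{theorem}\label{thm:count}
Consider a Leonard pair with $d\geq3$ that is not of Krawtchouk type. Up
to diagonal similarity, it is isomorphic to at most $56$ pairs of
tridiagonal matrices. In at most $12$ of these both matrices are
irreducible. Both bounds are attained for every $d\geq3$. If $\beta=\pm2$,
they can be lowered to $30$ and $2$.
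\end{theorem}
\begin{proof}
Let $n$ be the number of nontrivial admissible polynomials. By Theorem
\ref{thm:list}, $n\leq4$, and $n\leq2$ if $\beta=\pm2$. By Lemma
\ref{lem:flags} and Corollary \ref{cor:cyc} there are exactly $n+4$
Hessenberg flags. So the two counts are at most $(n+4)(n+3)$ and $n(n-1)$.

A standard flag is opposite to the other standard flag and to every cyclic
flag. Exchanging the roles of $\Theta$ and $B$, we see that each of
$F(0),F(1)$ is also opposite to all the other Hessenberg flags. In Example
\ref{ex:Q} any two of the remaining four flags are opposite, so both
bounds are attained.
\end{proof}

\section{Leonard pairs with $A$ and $A^*$ diagonally similar}

Two irreducible tridiagonal matrices are diagonally similar exactly when
they have the same diagonal entries and the same products of opposite
off-diagonal entries. We use this to treat \cite[Problem 28.4]{T2}.

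\begin{theorem}\label{thm:sim}
Let $d\geq3$, and let $A,A^*$ be a Leonard pair of irreducible tridiagonal
matrices, described by $p,m,m'$ as in Theorem \ref{thm:main}. Then
$A=HA^*H^{-1}$ for some diagonal $H$ if and only if one of the following
holds.
\begin{enumerate}
\item The pair is in family (a), with $t_1t'_1=1$, $A_{00}=A^*_{00}$ and
$A_{11}=A^*_{11}$.
\item The pair is in family (b), and $\theta^*_0,\ldots,\theta^*_d$ is the
sequence $\theta_0,\ldots,\theta_d$ or its reversal.
\end{enumerate}
\end{theorem}
\begin{proof}
In family (a), the scalars $t_i,t'_i$ do not depend on $i$, and both
diagonals are arithmetic progressions. This gives (i). Assume from now on
that $p$ is not of Krawtchouk type.

Suppose that $H$ exists. Then $t_it'_i=1$ for all $i$, so $qq'=1$ and the
pair is in family (b). Write $C$ also for the matrix $\diag(\zeta_i)$ that
represents it. This matrix commutes with $H$, so $A^*,C$ is a Leonard pair
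isomorphic to $A,C$. The latter has eigenvalue sequence $\theta_i$. In the
eigenbasis of $A^*$ ordered by $\theta^*_i$, the matrix of $A$ is
tridiagonal, and hence so is that of $C$. By Theorem \ref{thm:known}(iii),
the $\theta^*_i$ form an eigenvalue sequence of $A^*,C$. So (ii) holds.

Conversely, assume (ii). Membership in family (b) can be read from the
matrices. So we may replace $p$ by $p^\downarrow$ if necessary, and assume
$\theta^*_i=\theta_i$. Applying (\ref{eq:diff}) to $p$ and $p^*$ gives
$\psi_i=\phi_i$, so $p^*=p$. Hence some automorphism of the matrix algebra
exchanges $A$ and $A^*$. Composing it with the adjoint for
(\ref{eq:form}), we get an antiautomorphism that exchanges $A$ and $A^*$.

This antiautomorphism fixes $C$. For $q\neq1$ the reason is that
$\alpha=\alpha^*$. For $q=1$, Theorem \ref{thm:list}(ii),(vi) gives
$t_1=-1$, so $C=A+A^*$. The diagonal matrix units $E_i$ are polynomials in
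$C$, so they are fixed too. An antiautomorphism preserves the trace.
Therefore ${\rm tr}(E_iA)={\rm tr}(E_iA^*)$ and
${\rm tr}(E_{i-1}AE_iA)={\rm tr}(E_{i-1}A^*E_iA^*)$. These traces are the
diagonal entries and the products of opposite entries, so $H$ exists.
\end{proof}

\section{Directions for further research}

\begin{problem}\rm
The weights of family (d) resemble the semiclassical weights on nonuniform
lattices studied in \cite{Wi}. Decide whether the scalars $s_i,u_i$ of
this family satisfy a discrete Painlev\'e equation, and find the
parameters for which the $H_n$ have product formulas.
\end{problem}

\begin{problem}\rm
Extend Theorem \ref{thm:main} to tridiagonal pairs, with block tridiagonal
matrices in place of tridiagonal ones.
\end{problem}

\end{document}
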